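\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Totally geodesic submanifolds of solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C30, Secondary 53C40, 53C25, 22E25}
\keywords{Totally geodesic, solvmanifold, nilmanifold, Einstein manifold, negative curvature}

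\begin{abstract}
We prove that every complete totally geodesic submanifold of a homogeneous Einstein manifold of negative scalar curvature is isometric to a totally geodesic subgroup of the associated solvable group. This reduces the classification up to isometry to a system of quadratic equations. In homogeneous manifolds of negative curvature, we show that a totally geodesic submanifold is either given by an explicit Lie-theoretic construction or is a symmetric space of rank one. Finally, we determine the totally geodesic submanifolds of all two-step nilmanifolds, which completes a classification begun by Eberlein in 1994.
\end{abstract}
\maketitle

\section{Introduction}

In 1974, Heintze \cite{heintze} showed that every homogeneous manifold of negative curvature is a solvable Lie group with a left-invariant metric. Such \emph{solvmanifolds}, which we always take simply connected, have since become central in noncompact homogeneous geometry. They include the symmetric spaces of noncompact type and the harmonic spaces of Damek and Ricci \cite{DR}. By the work of B\"ohm and Lafuente \cite{BL1,BL2}, they also include all homogeneous Einstein manifolds of negative scalar curvature.

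This article is concerned with the problem of classifying the totally geodesic submanifolds of these spaces, and of the nilmanifolds which arise as their horospheres. Throughout, totally geodesic submanifolds are complete and connected.

In a symmetric space, totally geodesic submanifolds correspond to Lie triple systems, and in the noncompact case they are compatible with suitable Iwasawa decompositions \cite{mostow}. In other homogeneous spaces one must test a subspace against all covariant derivatives of the curvature tensor, and the resulting submanifold need not be an orbit. Classifications have therefore been obtained one family at a time: for hypersurfaces \cite{nikolayevsky}, Hopf-Berger spheres \cite{OR}, homogeneous nearly K\"ahler $6$-manifolds \cite{LR}, and certain flag manifolds \cite{ferreira}.

For solvmanifolds, two results are closest to ours. Kim, Nikolayevsky and Park \cite{KNP} proved that a totally geodesic submanifold of a Damek-Ricci space is a smaller Damek-Ricci space or is isometric to a symmetric space of rank one. Eberlein \cite{eberlein2} proved that, in a nonsingular two-step nilpotent group, a totally geodesic submanifold whose dimension exceeds that of the center is a coset of a subgroup. His description leaves open the smaller dimensions and the singular groups. Totally geodesic \emph{subgroups} are a much more tractable object, see for instance \cite{CHN}, and the question is how much one loses by restricting to them.

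Our method comes from Olmos and Rodr\'iguez-V\'azquez \cite{OR}. They call a totally geodesic submanifold of a fibered sphere \emph{well-positioned} if its tangent spaces split into a horizontal and a vertical part. They control the remaining ones by following the slope of their geodesics and by projecting ambient Killing fields onto them, and they find that these are symmetric spaces of rank one. Their argument relies on compactness and on closed geodesics. Here the slope will be monotone instead of periodic.

Let $\s S$ be a solvmanifold with Lie algebra $\g s$. Put $\g n=[\g s,\g s]$ and $\g a=\g n^\perp$, and write $\Lambda(X)Y=\nabla_XY$ for left-invariant fields $X,Y\in\g s$. A submanifold is \emph{well-positioned} if each of its tangent spaces, translated to the identity, is the sum of its intersections with $\g a$ and $\g n$. We say that $\s S$ is of \emph{Iwasawa type} if $\g a$ is abelian, $\ad_B$ is symmetric for every $B\in\g a$, and $\ad_{A_0}|_{\g n}$ is positive definite for some $A_0\in\g a$. Every homogeneous Einstein manifold of negative scalar curvature is isometric to such a solvmanifold \cite{BL1,BL2,heber,lauret}.

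\begin{maintheorem}\label{th:A}
Let $\s S$ be a solvmanifold of Iwasawa type. Every subspace $P$ of $\g s$ with
\begin{equation}\label{eq:standard}
P=(P\cap\g a)\oplus(P\cap\g n),\qquad \Lambda(P)P\subset P,
\end{equation}
is the Lie algebra of a well-positioned totally geodesic subgroup. Conversely, every totally geodesic submanifold $\Sigma$ of $\s S$ is isometric to one of these subgroups, which can be chosen to be a smooth limit of left translates of $\Sigma$.
\end{maintheorem}

Thus, as far as isometry types are concerned, condition \eqref{eq:standard} plays the role of the Lie triple system condition in every homogeneous Einstein manifold of negative scalar curvature. No assumption is made on the sign of the sectional curvature.

When $\g a$ is a line we can say more. We say that $\s S$ is of \emph{Heintze type} if $\g a$ is spanned by a unit vector $A$ such that the symmetric part $D$ of $\ad_A|_{\g n}$ is positive definite. This class contains all homogeneous manifolds of negative curvature \cite{heintze}, all Damek-Ricci spaces, and all Einstein solvmanifolds of Iwasawa type with $\dim\g a=1$. Let $\nabla^{\s N}$ be the Levi-Civita connection of $\s N=\Exp(\g n)$.

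\begin{maintheorem}\label{th:B}
Let $\s S$ be a solvmanifold of Heintze type.
\begin{enumerate}[i)]
\item The well-positioned totally geodesic submanifolds of $\s S$ are exactly the left translates of the sets $\Exp(\g p)\Exp(\R A)$, where $\g p$ is a subalgebra of $\g n$ such that $\g p_t=e^{-t\ad_A}\g p$ satisfies
\[D\g p_t\subset\g p_t,\qquad \nabla^{\s N}_{\g p_t}\g p_t\subset\g p_t\qquad\text{for all $t\in\R$.}\]
If $\ad_A$ has real eigenvalues, then $\g p_t=\g p$ and these sets are cosets of subgroups.
\item Every other totally geodesic submanifold of dimension $d\ge2$ is a noncompact symmetric space of rank one, and it is isometric to a well-positioned one.
\end{enumerate}
\end{maintheorem}

Now let $\s N$ be a two-step nilmanifold. Write $\g n=\g v\oplus\g z$, where $\g z$ is the center and $\g v=\g z^\perp$, and define $j\colon\g z\to\g{so}(\g v)$ by $\langle j(Z)X,Y\rangle=\langle Z,[X,Y]\rangle$. One calls $\s N$ \emph{nonsingular} if $j(Z)$ is invertible for all $Z\neq0$, as happens for groups of Heisenberg type. A subspace $\g h=\g h_{\g v}\oplus\g h_{\g z}$, with $\g h_{\g v}\subset\g v$ and $\g h_{\g z}\subset\g z$, will be called \emph{aligned} if
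\[[\g h_{\g v},\g h_{\g v}]\subset\g h_{\g z},\qquad j(\g h_{\g z})\g h_{\g v}\subset\g h_{\g v}.\]
Then $\Exp(\g h)$ is a totally geodesic subgroup.

\begin{maintheorem}\label{th:C}
Let $\s N$ be a two-step nilmanifold and $\Sigma$ a totally geodesic submanifold through the identity. Then $\Sigma=\varphi(E)\Exp(\g h)$, where $\g h$ is aligned and $\varphi\colon E\to\s N$ is a helical flat compatible with $\g h$, see Subsection~\ref{subsect:flats}. Conversely, all such products are totally geodesic. If $\s N$ is nonsingular and $\dim\Sigma\ge2$, then $\Sigma=\Exp(\g h)$ with $\g h$ aligned.
\end{maintheorem}

The last assertion removes the dimension hypothesis from Eberlein's theorem. It fails for singular groups, see Example~\ref{ex:free}.

\begin{remark}
Theorems~\ref{th:A} and~\ref{th:B}~\textit{ii)} determine isometry types, not congruence classes. We do not describe all the positions which the symmetric spaces in Theorem~\ref{th:B}~\textit{ii)} can occupy, and we do not treat nilmanifolds of higher step.
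\end{remark}

The paper has the following structure. Section~\ref{sect:prelim} fixes notation. Section~\ref{sect:killing} contains tools which are valid in any Lie group with a left-invariant metric. In Section~\ref{sect:well} we study well-positioned submanifolds and prove Theorem~\ref{th:A}. Section~\ref{sect:notwell} deals with the remaining submanifolds in the case of Heintze type and ends with the proof of Theorem~\ref{th:B}. Theorem~\ref{th:C} is proved in Section~\ref{sect:nil}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Totally geodesic submanifolds of Lie groups}
Let $\s S$ be a Lie group with a left-invariant metric. We use the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. By a totally geodesic submanifold we mean a totally geodesic isometric immersion $f\colon\Sigma\to\s S$ of a complete simply connected manifold, and we usually omit $f$. It is determined by its tangent space at one point, and its tangent spaces are invariant under $R$. Since the metric is analytic, every local totally geodesic submanifold extends to a complete one, see \cite[Section~10.3]{BCO}.

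We identify all tangent spaces of $\s S$ with $\g s$ by means of the left-invariant Maurer-Cartan form $\theta$. The \emph{Gauss map} of $\Sigma$ is $x\mapsto P_x=\theta(T_x\Sigma)$. The right-invariant field $X^*$ induced by $X\in\g s$ is a Killing field, and it commutes with all left-invariant fields. Hence
\begin{equation}\label{eq:right}
X^*_g=\Ad(g^{-1})X,\qquad \nabla_YX^*=\Lambda(X^*_g)Y\quad\text{at $g\in\s S$}.
\end{equation}
In particular, $|\nabla X^*|\le C|X^*|$ for a constant $C$. If $\Lambda(P)P\subset P$, then $P$ is a subalgebra, because $[X,Y]=\Lambda(X)Y-\Lambda(Y)X$, and the corresponding subgroup is totally geodesic.

\subsection{Solvmanifolds of Iwasawa and Heintze type}
Let $\s S$ be of either type. In the Heintze case put $A_0=A$. For $B\in\g a$, let $D_B$ and $C_B$ be the symmetric and skew-symmetric parts of $\ad_B|_{\g n}$, and put $D=D_{A_0}$. If $B,B'\in\g a$, $X,Y\in\g n$, and $\{B_i\}$ is an orthonormal basis of $\g a$, the Koszul formula gives
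\begin{equation}\label{eq:conn}
\begin{gathered}
\Lambda(B)B'=0,\qquad\Lambda(B)X=C_BX,\qquad\Lambda(X)B=-D_BX,\\
\Lambda(X)Y=\nabla^{\s N}_XY+\textstyle\sum_i\langle D_{B_i}X,Y\rangle B_i.
\end{gathered}
\end{equation}
The function $b(n\Exp B)=\langle B,A_0\rangle$, where $n\in\s N$ and $B\in\g a$, has gradient $A_0$. So, along a geodesic with velocity $V(t)\in\g s$,
\begin{equation}\label{eq:slope}
b'=\langle V,A_0\rangle,\qquad b''=-\langle DV_{\g n},V_{\g n}\rangle\le0.
\end{equation}
We think of $b'$ as the slope of the geodesic.

\subsection{Two-step nilmanifolds}
For $X,Y\in\g v$ and $Z,Z'\in\g z$ one has, see \cite{eberlein1},
\begin{equation}\label{eq:connnil}
\Lambda(X)Y=\tfrac12[X,Y],\qquad\Lambda(X)Z=\Lambda(Z)X=-\tfrac12j(Z)X,\qquad\Lambda(Z)Z'=0.
\end{equation}
A curve with velocity $X(t)+Z(t)$ is therefore a geodesic if and only if
\begin{equation}\label{eq:geodnil}
Z'=0,\qquad X'=j(Z)X.
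\end{equation}
The Jacobi operator $R_X=R(\cdot,X)X$ of $X\in\g v$ preserves $\g v$ and $\g z$, and
\begin{equation}\label{eq:jacnil}
\langle R_XY,Y\rangle=-\tfrac34|[X,Y]|^2,\qquad\langle R_XZ,Z\rangle=\tfrac14|j(Z)X|^2.
\end{equation}

We will use that $\s N$ has no closed geodesics. Indeed, let $\Exp(x(t)+z(t))$ be a non-constant geodesic starting at the identity. Then $x'=X$ and $z'=Z+\frac12[x,x']$. If $Z=0$, then $x(t)$ is a straight line. Otherwise $j(Z)x(t)=X(t)-X(0)$ and $|X|$ is constant, so
\[\langle z',Z\rangle=|Z|^2+\tfrac12\langle X(t)-X(0),X(t)\rangle>0.\]

\section{Totally geodesic submanifolds and Killing fields}\label{sect:killing}

Let $\Sigma$ be a totally geodesic submanifold of a Lie group $\s S$ with a left-invariant metric. Along $\Sigma$, we split a Killing field $K$ of $\s S$ as $K^\top+K^\perp$. Covariant differentiation along $\Sigma$ respects this splitting, so $K^\top$ is a Killing field of $\Sigma$. We write $X^\top$ and $X^\perp$ when $K=X^*$. The fields $X^\top$ span every tangent space of $\Sigma$, hence $\Sigma$ is homogeneous. The normal part of the identity $\nabla^2_{U,Y}K=R(U,K)Y$ reads
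\begin{equation}\label{eq:normal}
\nabla^2_{U,Y}K^\perp=R(U,K^\perp)Y\qquad\text{for $U,Y\in T\Sigma$.}
\end{equation}
In particular, $K^\perp$ is a Jacobi field along every geodesic of $\Sigma$.

\begin{lemma}\label{lemma:decay}
Let $\gamma$ be a geodesic of $\Sigma$ and $X\in\g s$. If $X^*$ is tangent to $\Sigma$ along $\gamma$ and $|X^*_{\gamma(t)}|\to0$ as $t\to\infty$, then $X^*$ is tangent to $\Sigma$ everywhere.
\end{lemma}
\begin{proof}
Let $Y$ be a parallel field along $\gamma$ tangent to $\Sigma$. Since $X^\perp$ vanishes along $\gamma$, Equation~\eqref{eq:normal} shows that $\nabla_YX^\perp$ is parallel along $\gamma$. Its length is at most $C|X^*||Y|$, which tends to zero. So $X^\perp$ and $\nabla X^\perp$ vanish at $\gamma(0)$. By the Jacobi equation, $X^\perp$ vanishes along every geodesic of $\Sigma$ issuing from that point.
\end{proof}

Let $\mathcal P$ be the closure of the image of the Gauss map of $\Sigma$. It is a compact subset of a Grassmannian of $\g s$.

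\begin{lemma}\label{lemma:limit}
Every $P\in\mathcal P$ is the tangent space at the identity of a totally geodesic submanifold which is isometric to $\Sigma$, is a smooth limit of left translates of $\Sigma$, and has Gauss map with values in $\mathcal P$.
\end{lemma}
\begin{proof}
Suppose that $P_{x_i}\to P$. Fix $o\in\Sigma$ and isometries $g_i$ of $\Sigma$ with $g_i(o)=x_i$. The maps $f_i=f(x_i)^{-1}\cdot(f\circ g_i)$ are isometric immersions with $f_i(o)=e$ and $\nabla df_i=0$. Hence a subsequence converges smoothly on compact sets, and the limit has the required properties.
\end{proof}

\begin{lemma}\label{lemma:ideal}
Let $\g i$ be an ideal of the Lie algebra of Killing fields of $\Sigma$, and let $V\in T_x\Sigma$ be orthogonal to $\g i(x)=\{K_x:K\in\g i\}$. Then
\[\langle\nabla_VK,K_x\rangle=\langle\Lambda(K_x)V,K_x\rangle\qquad\text{for every $K\in\g i$.}\]
\end{lemma}
\begin{proof}
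Choose $X\in\g s$ with $X^*_x=K_x$. Since $[K,X^\top]\in\g i$, the Killing equation gives
\[0=\langle\nabla_{K_x}X^\top-\nabla_{K_x}K,V\rangle=-\langle\nabla_VX^*,K_x\rangle+\langle\nabla_VK,K_x\rangle.\]
Now apply Equation~\eqref{eq:right}.
\end{proof}

We also recall that commuting Killing fields which span every tangent space are parallel, by the Koszul formula. A manifold which carries such fields is flat.

\section{Well-positioned totally geodesic submanifolds}\label{sect:well}

\subsection{Solvmanifolds of Iwasawa type}
Here $\Lambda(B)=0$ for all $B\in\g a$. Thus left-invariant fields are parallel along the geodesic $\Exp(tB)$, and Equation~\eqref{eq:conn} yields $R(\cdot,B)B=-\ad_B^2$.

\begin{lemma}\label{lemma:vertical}
Let $\Sigma$ be totally geodesic, $e\in\Sigma$ and $B\in P_e\cap\g a$. Then the left translations by $\Exp(tB)$ preserve $\Sigma$.
\end{lemma}
\begin{proof}
The tangent spaces of $\Sigma$ are parallel along $\Exp(tB)$, so the Gauss map is constant along this geodesic. Hence $\Exp(-tB)\Sigma$ and $\Sigma$ have the same tangent space at $e$.
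\end{proof}

The idea of the following proof is to translate $\Sigma$ until it contains a geodesic of the largest possible slope.

\begin{proof}[Proof of Theorem~\ref{th:A}]
The first assertion is clear. For the converse, choose $P\in\mathcal P$ such that the length $m$ of the orthogonal projection of $A_0$ onto $P$ is maximal. By Lemma~\ref{lemma:limit}, we may assume that $e\in\Sigma$ and $P_e=P$. The function $u(V)=\langle V,A_0\rangle$ on the unit tangent bundle of $\Sigma$ then satisfies $u\le m$. We will show that $P$ satisfies \eqref{eq:standard}.

If $m=0$, then $b$ is constant on $\Sigma$. So $P\subset\g a$ by Equation~\eqref{eq:slope}, and we are done. Let $m>0$, and let $A\in P$ be the unit vector with $u(A)=m$. The derivative of $u$ along the geodesic flow vanishes at $A$, hence $A\in\g a$ by Equation~\eqref{eq:slope}. Thus $\gamma(t)=\Exp(tA)$ is a geodesic of $\Sigma$, and $u$ attains its maximum at every $\dot\gamma(t)$.

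Let $J$ be a Jacobi field of $\Sigma$ along $\gamma$ orthogonal to $\dot\gamma$. Realize it by a variation $\gamma_s$ through unit speed geodesics of $\Sigma$, with velocities $V_s(t)\in\g s$, and put
\[q(t)=\partial_s^2|_{s=0}\,u(V_s(t))\le0.\]
Since $\dot\gamma(t)$ is a critical point of $u$, the number $q(t)$ is the value of the Hessian of $u$ at $(J(t),J'(t))$. The translations by $\Exp(tA)$ preserve $\Sigma$ and $u$, by Lemma~\ref{lemma:vertical}. Therefore $q(t)=Q(J(t),J'(t))$ for a quadratic form $Q$ which does not depend on $t$. On the other hand,
\[W:=\partial_s|_{s=0}V_s=J'-\Lambda(J)A=J'+[A,J].\]
Differentiating Equation~\eqref{eq:slope} twice with respect to $s$, and using $A_{\g n}=0$, we obtain
\begin{equation}\label{eq:q}
q'(t)=-2\langle DW_{\g n}(t),W_{\g n}(t)\rangle.
\end{equation}

As $P$ is invariant under $R(\cdot,A)A=-\ad_A^2$, we have $P=\bigoplus_{\lambda\ge0}P_\lambda$, where $\ad_A^2=\lambda^2$ on $P_\lambda$.

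Let $X\in P_0$ be orthogonal to $A$, and take $J=tX$. Then $W=X$, so $q'$ equals the constant $-2\langle DX_{\g n},X_{\g n}\rangle$. Since $q\le0$ on the whole real line, this constant is zero. Hence $P_0\subset\g a$.

Let $\lambda>0$ and $X\in P_\lambda\subset\g n$, and take $J=e^{-\lambda t}X$. Then $q(t)=e^{-2\lambda t}q(0)$, so $q'=-2\lambda q\ge0$. By Equation~\eqref{eq:q}, the vector $W=e^{-\lambda t}([A,X]-\lambda X)\in\g n$ vanishes. Thus $[A,X]=\lambda X$, and $X^*_{\gamma(t)}=e^{-\lambda t}X$ is tangent to $\Sigma$ and tends to zero. By Lemma~\ref{lemma:decay}, $X^*$ is tangent to $\Sigma$ everywhere.

By Lemma~\ref{lemma:vertical}, the same holds for $X\in P_0$. So $X^*$ is tangent to $\Sigma$ for all $X\in P$. Since $\Sigma$ is totally geodesic, $\Lambda(X)Y=(\nabla_YX^*)_e\in P$ for all $X,Y\in P$. Moreover, $P$ is the sum of $P_0\subset\g a$ and $\bigoplus_{\lambda>0}P_\lambda\subset\g n$. This proves \eqref{eq:standard}, and $\Sigma$ is the subgroup with Lie algebra $P$.
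\end{proof}

\subsection{Solvmanifolds of Heintze type}
Let $\s S$ be of Heintze type, and let $c>0$ be the least eigenvalue of $D$. The integral curves of $\pm A$ are geodesics, which we call \emph{vertical}. Along any other unit speed geodesic we have $|b'|<1$ and $b''\le-c(1-b'^2)$, by Equation~\eqref{eq:slope}. Consequently,
\begin{equation}\label{eq:ends}
b''<0,\qquad\lim_{t\to\infty}V(t)=-A,\qquad\lim_{t\to-\infty}V(t)=A.
\end{equation}

\begin{lemma}\label{lemma:stable}
Let $J$ be a Jacobi field along $\Exp(tA)$, orthogonal to this geodesic, such that $J$ and $J'$ are bounded for $t\ge0$. Then $J$ is the restriction of $X^*$ for some $X\in\g n$. In particular, $J$ and $J'$ tend to zero as $t\to\infty$.
\end{lemma}
\begin{proof}
For $X\in\g n$, the restriction of $X^*$ is $e^{-t\ad_A}X$. It is orthogonal to the geodesic and has length at most $e^{-ct}|X|$ for $t\ge0$. Its derivative tends to zero too, by Equation~\eqref{eq:right}. The Wronskian $\langle J_1',J_2\rangle-\langle J_1,J_2'\rangle$ is constant in $t$ and defines a symplectic form on the space of orthogonal Jacobi fields, which has dimension $2\dim\g n$. Letting $t\to\infty$, we see that the fields $X^*$ form a Lagrangian subspace and that $J$ is orthogonal to it. Hence $J$ belongs to it.
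\end{proof}

\begin{proposition}\label{prop:well}
A totally geodesic submanifold of $\s S$ of positive dimension is well-positioned if and only if $A$ is tangent to it at some point. Such submanifolds are those described in Theorem~\ref{th:B}~\textit{i)}.
\end{proposition}
\begin{proof}
If $\Sigma$ is well-positioned and $A$ is nowhere tangent to it, then $b$ is constant on $\Sigma$, contradicting \eqref{eq:ends}.

Assume that $A$ is tangent to $\Sigma$ at a point, which we may take to be $e$. Put $\g p=P_e\cap\g n$. For $X\in\g p$, the field $X^\perp$ along $\Exp(tA)$ satisfies the hypotheses of Lemma~\ref{lemma:stable} and vanishes at $t=0$. So it vanishes along this geodesic, and $X^*$ is tangent to $\Sigma$ by Lemma~\ref{lemma:decay}. Hence $\g p$ is the set of all $X\in\g n$ with $X^*$ tangent to $\Sigma$, and it is a subalgebra. The closed analytic submanifold $\Sigma_{\g p}=\Exp(\g p)\Exp(\R A)$ agrees with $\Sigma$ near $e$. Thus it is totally geodesic and equal to $\Sigma$.

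Now let $\g p$ be any subalgebra of $\g n$. The tangent space of $\Sigma_{\g p}$ at the points of $\Exp(\g p)\Exp(tA)$ is $\R A\oplus\g p_t$, so $\Sigma_{\g p}$ is well-positioned. Its tangent bundle is spanned by the left-invariant field $A$ and the fields $X^*$ with $X\in\g p$. Writing $X_t,Y_t\in\g p_t$ for the values of two such fields, we have
\[\nabla_AA=0,\qquad\nabla_{X^*}A=-DX_t,\qquad\nabla_{Y^*}X^*=\nabla^{\s N}_{X_t}Y_t+\langle DX_t,Y_t\rangle A.\]
Therefore $\Sigma_{\g p}$ is totally geodesic exactly under the stated conditions.

Under these conditions $D$ preserves $\g p_t$, so the curve $\g p_t$ in the Grassmannian is also the orbit $e^{-tC_A}\g p$ of an orthogonal one-parameter group. In particular, it is recurrent. If $\ad_A$ has real eigenvalues, then $\g p_t$ converges as $t\to\infty$, as one sees from the leading term of its Pl\"ucker vector. A convergent recurrent orbit is constant, and then $\R A\oplus\g p$ is a subalgebra.
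\end{proof}

\section{Not well-positioned totally geodesic submanifolds}\label{sect:notwell}

In this section $\s S$ is of Heintze type, and $\Sigma$ is a not well-positioned totally geodesic submanifold of dimension $d\ge2$. By Proposition~\ref{prop:well}, all its geodesics satisfy \eqref{eq:ends}. Let $\s G$ be the identity component of the isometry group of $\Sigma$, and let $\g g$ be its Lie algebra, viewed as the algebra of Killing fields.

\begin{lemma}\label{lemma:neutral}
No Jacobi field $J$ along a geodesic $\gamma$ of $\Sigma$, orthogonal to $\dot\gamma$, has $|J|^2+|J'|^2$ bounded above and below by positive constants on $\R$. In particular, $\Sigma$ contains no totally geodesic flat surface.
\end{lemma}
\begin{proof}
Translate $\gamma(t_i)$ to the identity, where $t_i\to-\infty$, and pass to a subsequence. By \eqref{eq:ends}, we obtain in the limit an orthogonal Jacobi field along $\Exp(tA)$ with the same bounds. This contradicts Lemma~\ref{lemma:stable}.
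\end{proof}

\begin{lemma}\label{lemma:semisimple}
The group $\s G$ is semisimple and has trivial center.
\end{lemma}
\begin{proof}
Suppose that $\g i\ne0$ is an abelian ideal of $\g g$. If $K\in\g i$ vanishes at a point, then $\ad_K$ is semisimple, since isotropy groups are compact. As $\ad_K^2=0$, the field $K$ is central, and so it vanishes everywhere. Thus, for a basis $K_1,\dots,K_l$ of $\g i$, the function
\[\psi=\log|K_1\wedge\dots\wedge K_l|\]
is well defined. Each $g\in\s G$ changes $\psi$ by an additive constant, namely $\pm\log|\det\Ad(g)|_{\g i}|$. Hence $\nabla\psi$ is $\s G$-invariant and orthogonal to the spaces $\g i(x)$.

We choose a unit speed geodesic $\gamma$ which is everywhere orthogonal to these spaces, and along which $\psi'$ is constant. If $\nabla\psi\neq0$, it is a gradient field of constant length, and we take one of its integral curves. If $\nabla\psi=0$, we take any geodesic which is initially orthogonal to $\g i(x)$. Such a geodesic exists, since otherwise $\Sigma$ would be flat. It remains orthogonal because $\langle K,\dot\gamma\rangle$ is constant for every Killing field $K$.

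Let $V(t)$ be the velocity of $\gamma$, and let $e_1,\dots,e_l$ be an orthonormal basis of $\g i(\gamma(t))$. By Lemma~\ref{lemma:ideal},
\[\psi'(t)=\sum_i\langle\Lambda(e_i)V(t),e_i\rangle.\]
As $t\to\pm\infty$, we have $V(t)\to\mp A$. The $\g a$-components of the vectors $e_i\perp V(t)$ therefore tend to zero. By Equation~\eqref{eq:conn}, $\psi'(t)\ge lc-o(1)$ as $t\to\infty$, and $\psi'(t)\le-lc+o(1)$ as $t\to-\infty$. This is impossible for a constant. Hence $\g g$ is semisimple.

Let $z\ne e$ be central in $\s G$. Since $\s G$ is transitive, $z$ has constant displacement $\ell>0$. A minimizing segment from $x$ to $zx$ and its image under $z$ meet without a corner, for otherwise the midpoint would have smaller displacement. So there is a geodesic with $z\gamma(t)=\gamma(t+\ell)$. Choose $K\in\g g$ nonzero and orthogonal to $\dot\gamma$ at $\gamma(0)$. Then $K$ is an orthogonal Jacobi field along $\gamma$, and $|K|^2+|K'|^2$ is positive and periodic because $K$ is $z$-invariant. This contradicts Lemma~\ref{lemma:neutral}.
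\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Part \textit{i)} is Proposition~\ref{prop:well}. Let $\Sigma$ be as in this section, and let $\s L$ be a compact subgroup of $\s G$. We average $b|_\Sigma$ over $\s L$ to obtain a function $\bar b$. By \eqref{eq:ends}, $\bar b$ is strictly concave and tends to $-\infty$ along every geodesic ray. Its superlevel sets are closed, contain every segment joining two of their points, and contain no ray. So they are compact. Hence $\bar b$ has a unique maximum point, which is fixed by $\s L$.

It follows that the isotropy groups of $\s G$ are maximal compact subgroups. By Lemma~\ref{lemma:semisimple}, $\Sigma$ is the quotient of a centerless semisimple group by a maximal compact subgroup. Every invariant metric on such a quotient is symmetric of noncompact type, see \cite[Chapter~VI]{helgason}. The rank is one by Lemma~\ref{lemma:neutral}.

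Finally, by \eqref{eq:ends}, some $P\in\mathcal P$ contains $A$. By Lemma~\ref{lemma:limit} and Proposition~\ref{prop:well}, it is tangent to a well-positioned totally geodesic submanifold isometric to $\Sigma$.
\end{proof}

\section{Totally geodesic submanifolds in two-step nilmanifolds}\label{sect:nil}

Let $\s N$ be a two-step nilmanifold. Each $Z\in\g z$ is a Killing field of constant length. By Equation~\eqref{eq:connnil}, along a totally geodesic submanifold $\Sigma$ we have
\begin{equation}\label{eq:Ztop}
\langle\nabla_UZ^\top,U'\rangle=-\tfrac12\langle Z,[U,U']\rangle\qquad\text{for $U,U'\in P_x$.}
\end{equation}
The vectors $Z^\top_x$, $Z\in\g z$, span the orthogonal complement of $P_x\cap\g v$ in $P_x$.

\subsection{Helical flats}\label{subsect:flats}
Let $E$ be a real vector space, possibly zero, and let $\zeta\colon E\to\g z$ be an injective linear map. Consider a map $x\colon E\to\g v$ of the form
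\begin{equation}\label{eq:helix}
x(u)=X_0u+\sum_{k\in\Omega}(e^{ik(u)}-1)a_k,
\end{equation}
where $X_0$ is linear, $\Omega=-\Omega$ is a finite subset of $E^*\setminus\{0\}$, and $a_k=\overline{a_{-k}}\in\g v\otimes\C$. Assume that, for all $u,w\in E$,
\begin{equation}\label{eq:helixcond}
j(\zeta u)X_0u=0,\qquad j(\zeta u)a_k=ik(u)a_k,\qquad[\partial_ux,\partial_wx]\equiv0.
\end{equation}
The last condition is the Maurer-Cartan equation for $dx+\zeta$. So there is a unique map $\varphi\colon E\to\s N$ with $\varphi(0)=e$ and $\varphi^*\theta=dx+\zeta$. We call $\varphi$ a \emph{helical flat}. The first two conditions give $\partial_u^2x=j(\zeta u)\partial_ux$, so $\varphi$ maps lines to geodesics by Equation~\eqref{eq:geodnil}. We say that $\varphi$ is \emph{compatible} with an aligned subspace $\g h$ if $\zeta(E)\perp\g h_{\g z}$ and
\begin{equation}\label{eq:compatible}
[\partial_ux,\g h]\equiv0,\qquad j(\zeta u)\g h_{\g v}=0,\qquad j(\g h_{\g z})\partial_ux\equiv0\qquad\text{for all $u\in E$.}
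\end{equation}

The first half of the next proof uses the splitting of bounded Killing fields, as in \cite[Lemma~3.2]{OR}; see \cite{XN} for the general theory.

\begin{proposition}\label{prop:flat}
Let $\Sigma$ be a totally geodesic submanifold through $e$ with $P_e\cap\g v=0$. Then the fields $Z^\top$, $Z\in\g z$, are parallel, and $\Sigma$ is a helical flat.
\end{proposition}
\begin{proof}
The bounded Killing fields of $\Sigma$ form an ideal $\g b$, on which the isometry group preserves the supremum norm. So $\g b=\g k\oplus\g c$, where $\g k$ is compact semisimple and $\g c$ is the center of $\g b$. The fields $Z^\top\in\g b$ span $T_e\Sigma$. By homogeneity $\g b$ spans every tangent space, and the corresponding group $\s C\s K$ is transitive.

If $\g k\neq0$, choose a nonzero $K\in\g k$ with periodic flow. The function $|K|$ is $\s C$-invariant, so it attains its maximum on the compact orbit $\s K\cdot e$. The integral curve of $K$ through a maximum point is a closed geodesic, which is impossible. Thus $\g b$ is abelian, its elements are parallel, and $\Sigma$ is a Euclidean space $E$.

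Write $\theta|_\Sigma=dx+\zeta$, with $x(0)=0$. The form $\zeta$ is constant because the $Z^\top$ are parallel, and it is injective. The Maurer-Cartan equation gives $[\partial_ux,\partial_wx]=0$. Polarizing Equation~\eqref{eq:geodnil}, we get
\[\partial_w\partial_ux=\tfrac12\bigl(j(\zeta w)\partial_ux+j(\zeta u)\partial_wx\bigr).\]
Hence $Y=dx\colon E\to\Hom(E,\g v)$ solves a system $\partial_wY=M_wY$, where the operators $M_w$ are constant and depend linearly on $w$. They preserve the span of the values of $Y$ and commute on it, so $Y(w)=e^{M_w}Y(0)$. Since $Y$ is bounded, this representation of $E$ is bounded, and its complexification is a sum of unitary characters. Thus $Y=\sum_ke^{ik}Y_k$ is a finite sum. As $Y$ is closed, $Y_k=ik\otimes a_k$ for $k\neq0$, and we obtain \eqref{eq:helix}.

Comparing frequencies in $\partial_u^2x=j(\zeta u)\partial_ux$ gives the first two conditions in \eqref{eq:helixcond}. The second one is obtained when $k(u)\ne0$, and holds for all $u$ by linearity.
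\end{proof}

\subsection{Splitting off the not well-positioned directions}
Let $\Sigma$ be totally geodesic, and decompose its tangent spaces orthogonally as
\[P_x=(P_x\cap\g v)\oplus(P_x\cap\g z)\oplus T_x.\]
Every nonzero $T\in T_x$ has two nonzero components $T_{\g v}$ and $T_{\g z}$. The first step of the following lemma separates eigenspaces of a Jacobi operator, in the manner of \cite[Lemma~4.1]{OR}.

\begin{lemma}\label{lemma:split}
The subspaces $\g h_x=(P_x\cap\g v)\oplus(P_x\cap\g z)$ are aligned, the distribution $x\mapsto T_x$ is spanned by parallel fields, and
\begin{equation}\label{eq:decouple}
[T,P_x]=0,\qquad j(T_{\g z})(P_x\cap\g v)=0,\qquad j(P_x\cap\g z)T_{\g v}=0\qquad\text{for all $T\in T_x$.}
\end{equation}
Moreover, $T_{\g z}\perp P_x\cap\g z$.
\end{lemma}
\begin{proof}
The last assertion is immediate from the definition of $T_x$. Let $X\in P_x\cap\g v$. The space $P_x$ is a sum of eigenspaces of $R_X|_{P_x}$. By Equation~\eqref{eq:jacnil}, those with positive eigenvalue lie in $\g z$, and those with negative eigenvalue lie in $\g v$. Hence $T_x\subset\ker R_X$. As $R_X$ preserves $\g v$ and $\g z$, it kills $T_{\g v}$ and $T_{\g z}$, that is,
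\begin{equation}\label{eq:first}
[T,X]=0,\qquad j(T_{\g z})X=0.
\end{equation}

Consider the open dense subset of $\Sigma$ on which $\dim(P_x\cap\g v)$ is locally constant. There, the fields $Z^\top$ span the smooth distribution $\mathcal C_x=(P_x\cap\g z)\oplus T_x$. It is autoparallel by Equations~\eqref{eq:Ztop} and~\eqref{eq:first}. Its leaf through $x$ extends to a totally geodesic submanifold of $\s N$ whose tangent space at $x$ meets $\g v$ trivially. Applying Proposition~\ref{prop:flat} and Equation~\eqref{eq:Ztop} to that submanifold, we get $[\mathcal C_x,\mathcal C_x]=0$. Hence $[\mathcal C_x,P_x]=0$, and Equation~\eqref{eq:Ztop} shows that all the functions $\langle Z^\top,Z'^\top\rangle$ have zero differential on this dense set. So they are constant on $\Sigma$.

In particular, $\mathcal C$ has constant rank, and $[T_x,P_x]=0$ at every point. Define a symmetric operator $\mathcal G$ on $\g z$ by $\langle\mathcal GZ,Z'\rangle=\langle Z^\top,Z'^\top\rangle$. Write $\g z=\g z_0\oplus\g z_1\oplus\g z_*$, where $\g z_0$ and $\g z_1$ are the eigenspaces for the eigenvalues $0$ and $1$, and $\g z_*$ is the sum of the other eigenspaces. For every $x$ we have
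\[P_x\cap\g z=\g z_1,\qquad T_x=\{Z^\top_x:Z\in\g z_*\},\qquad\{T_{\g z}:T\in T_x\}=\g z_*.\]

If $Z\in\g z_0$, then $Z^\top=0$, so $Z\perp[P_x,P_x]$ by Equation~\eqref{eq:Ztop}. If $Z\in\g z_*$, then $Z\perp[P_x,P_x]$ by Equation~\eqref{eq:first} and the relation $[\mathcal C_x,P_x]=0$. Thus $Z^\top$ is parallel for $Z\in\g z_*$, and $[P_x,P_x]\subset\g z_1$.

If $Z\in\g z_1$, then $Z$ is everywhere tangent to $\Sigma$. So $j(Z)U_{\g v}=-2\nabla_UZ$ lies in $P_x\cap\g v$ for all $U\in P_x$. This shows that $\g h_x$ is aligned. For $U=T\in T_x$, the vector $j(Z)T_{\g v}$ is also orthogonal to $P_x\cap\g v$ by Equation~\eqref{eq:first}, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
By Lemma~\ref{lemma:split} and the de Rham theorem, $\Sigma=E\times\Sigma'$, where $E$ is Euclidean and tangent to the spaces $T_x$, and $\Sigma'$ is tangent to the spaces $\g h_x$. By Proposition~\ref{prop:flat}, the factor $E$ through $e$ is a helical flat $\varphi$. Equations~\eqref{eq:connnil} and~\eqref{eq:decouple} give $\Lambda(T_x)\g h_x=0$. Hence the parallel distribution $\g h_x$ is equal to a constant subspace $\g h$ along $E$. The slice through $\varphi(u)$ is totally geodesic and tangent to $\g h$, so it is $\varphi(u)\Exp(\g h)$. Compatibility follows from Lemma~\ref{lemma:split}.

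Conversely, let $\varphi$ be compatible with $\g h$, and put $\s H=\Exp(\g h)$. By \eqref{eq:compatible}, the map $(u,h)\mapsto\varphi(u)h$ pulls $\theta$ back to $dx+\zeta+\theta|_{\s H}$. It is an immersion, since $\zeta$ is injective and $\zeta(E)\perp\g h_{\g z}$. By \eqref{eq:geodnil} and \eqref{eq:compatible}, it maps the geodesics of $E\times\s H$ to geodesics. So its image is totally geodesic.

Finally, let $\s N$ be nonsingular, and suppose that the factor $E$ found above is not zero. A nonzero $T\in T_e$ has $T_{\g v}\ne0$ and $T_{\g z}\neq0$, so Equation~\eqref{eq:decouple} forces $\g h=0$. The first condition in \eqref{eq:helixcond} gives $X_0=0$. As $dx\ne0$, some $a_k$ is nonzero. The second condition then shows that $k(u)\neq0$ for all $u\ne0$. Thus $\dim\Sigma=\dim E=1$.
\end{proof}

\begin{example}\label{ex:free}
Let $\g v=\R^4$, $\g z=\g{so}_4$ and $j(Z)=Z$, so that $\s N$ is the free two-step nilpotent group on four generators. Let $Z_1$ and $Z_2$ generate the rotations of the first and second coordinate planes of $\R^4=\R^2\oplus\R^2$. Take a geodesic $\varphi$ with initial velocity $X+Z_1$, where $X\neq0$ lies in the first plane. It is a helical flat compatible with $\g h=\R Z_2$. The flat totally geodesic surface $\varphi(\R)\Exp(\R Z_2)$ has non-constant Gauss map, so it is not a coset of a subgroup.
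\end{example}

\begin{remark}
Let $\s N$ be nonsingular, and let $\s S$ be its extension of Heintze type with $\ad_A=\frac12$ on $\g v$ and $\ad_A=1$ on $\g z$. The subalgebras $\g p$ in Theorem~\ref{th:B}~\textit{i)} are then exactly the aligned subspaces. By Theorem~\ref{th:C}, the totally geodesic submanifolds of dimension $d\ge2$ of the horosphere $\s N$ are its intersections with the well-positioned totally geodesic submanifolds of $\s S$ of dimension $d+1$. This is the counterpart for horospheres of \cite[Theorem~A]{OR}.
\end{remark}

\end{document}
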